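# Kink Statistics in an Incoherent Quantum Annealer: All Cumulants from the Kibble-Zurek Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an isolated transverse-field Ising chain is annealed, the cumulants of the kink number have universal ratios. Bando *et al.* observed similar ratios in quantum annealers coupled to their environment, and supported the observation numerically for the variance. We determine the entire kink distribution when the last stage of the anneal proceeds by incoherent tunneling, as described by the golden-rule master equation of the spin-boson chain. This equation is in general not a free-fermion problem. We prove that its kink number nevertheless converges, with all cumulants, to an explicit Poisson binomial law that is independent of the earlier quantum evolution. The ratio of variance to mean lies between the closed-system value $2-\sqrt2$ and 1. If it takes the closed-system value, so does every higher ratio. If the density decays with the annealing time as $t_a^{-\alpha}$, all ratios are explicit functions of $\alpha$ alone. For $\alpha=1/3$ the first two are 0.64 and 0.23, compared with 0.63 and 0.25 reported for a low-noise device. A noisier device does not obey the relation.

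## I. Introduction

The Kibble-Zurek mechanism (KZM) relates the density of defects left by a phase transition to the speed of the crossing [1]. For the isolated transverse-field Ising chain, the density falls as $t_a^{-1/2}$ [2] and the full distribution of the kink number is known [3]. Its cumulants obey $\kappa_2/\kappa_1=2-\sqrt2\approx0.586$ and $\kappa_3/\kappa_1\approx0.134$.

Bando *et al.* [4] tested these predictions on two D-Wave devices. The decay exponents, 0.20 and 0.34, were far from $1/2$, yet the cumulant ratios stayed near the closed-system values. They concluded that the ratios survive coupling to a bath and checked $\kappa_2/\kappa_1$ numerically for a spin-boson chain. Higher cumulants were out of numerical reach.

Later experiments reached the coherent regime with nanosecond anneals and placed the microsecond data in the thermal regime [5]. Thermal freeze-out of the mean energy was studied in Ref. [6]. For the classical Glauber chain, the mean density after slow cooling is known [7], and the distribution has been argued to become Poissonian [8]. To our knowledge, none of this work determines the higher cumulants of the open chain or decides when they take the closed-system values.

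Here we answer both questions in the regime of incoherent tunneling. The closed-system ratios hold to all orders under a condition that is necessary and sufficient. For a power-law decay, the deviations from them are fixed by the exponent.

Section II defines the model and states the results. Section III derives the kink distribution, and Sec. IV the density and cumulants. Section V compares the theory with published data, Sec. VI discusses related work and limitations, and Sec. VII concludes. Two auxiliary calculations are given in the Appendixes.

## II. Theoretical background and results

### A. The problem studied

We take the spin-boson chain of Ref. [4] on a ring of even length $L$,

$$
H=\frac{A(s)}2\sum_j\sigma^x_j-\frac{B(s)}2\sum_j\sigma^z_j\sigma^z_{j+1}+\sum_{j,l}\Big[C_l(a_{jl}^\dagger+a_{jl})\sigma_j^z+\hbar\omega_la_{jl}^\dagger a_{jl}\Big],\tag{1}
$$

with $s=t/t_a$ and bath temperature $T$. The antiferromagnet is equivalent by a sublattice flip. The kink number is $N=\sum_jn_j$, where $n_j=(1-\sigma_j\sigma_{j+1})/2$ and $\sigma_j$ is the value of $\sigma_j^z$.

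Late in the anneal, $A$ falls below the linewidth induced by the bath. The standard treatment of this regime removes the bath coupling by a polaron transformation and applies the golden rule in $A$ [9]. A spin flip releasing energy $E$ then has a rate $W(E)\propto A^2$. Its shape depends on the bath spectrum, and it obeys $W(-E)=e^{-E/k_BT}W(E)$. Since a kink costs energy $B$, the occupations of two adjacent bonds change as

$$
10\leftrightarrow01\ \text{ at rate }D,\qquad 11\to00\ \text{ at rate }\lambda D,\qquad 00\to11\ \text{ at rate }\lambda\epsilon^2D.\tag{2}
$$

Here $D=W(0)$, $\lambda=W(2B)/W(0)$ and $\epsilon=e^{-B/k_BT}$ are continuous functions of time.

The passage from Eq. (1) to Eq. (2) is our only physical approximation. All results below are proved for Eq. (2). This process reduces to free fermions at the Glauber value $\lambda_G=2/(1+\epsilon^2)$, which a physical bath has no reason to produce.

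We measure time by $u=\int_t^{t_a}D\,dt'$, which decreases to zero during the anneal. In these units the hopping rate is 1. We assume that $B/T$ never decreases in time, so $\epsilon(u)$ is nondecreasing, and we continue $\epsilon$ by a constant to all large $u$. Define a convex function $\Lambda$, a random variable $U$ and a length $\xi$ by

$$
\Lambda(u)=8\int_0^u\epsilon^2\,du',\qquad \Pr(U>u)=e^{-\Lambda(u)},\qquad\Lambda(\xi^2)=1.\tag{3}
$$

The last equation is the KZM freeze-out condition, since $8\epsilon^2$ is the low-temperature relaxation rate of long-wavelength kink modes (Appendix A).

### B. Extension of the Kibble-Zurek predictions

We consider families of slow anneals with $\xi\to\infty$. The notation $f\lesssim g$ means $f\le C(\ln\xi)^Cg$ for some $C$ independent of $\xi$. Define $u_0$ by $\Lambda(u_0)=2\ln^2\xi$ and put $\epsilon_0=\epsilon(u_0)$. Our assumptions are as follows.

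- **(A1)** Equation (2) holds for $u\le u_0$. The state at $u_0$ is arbitrary, so the critical point may have been crossed with any degree of coherence.
- **(A2)** For $u\le u_0$ we have $\lambda\lesssim1$ and $1/\lambda\lesssim1$. Also $\epsilon_0\le\xi^{-c}$ for a fixed $c>0$.
- **(A3)** $\xi\le L\lesssim\xi$.

For a fixed schedule, the condition on $\epsilon_0$ holds if $\epsilon$ is a Hölder continuous function of $u/t_a$ that vanishes at the end. In that case $\Lambda(u_0)\ge t_a\epsilon_0^C/C$ and $\xi^2=O(t_a)$.

We prove four statements.

**1. Distribution.** Let $N_*$ have the generating function

$$
\langle z^{N_*}\rangle=\prod_{k=\frac\pi L,\frac{3\pi}L,\dots}\big[1+(z^2-1)p(k)\big],\qquad p(k)=\big\langle e^{-2k^2U}\big\rangle,\tag{4}
$$

and put $\delta=\epsilon_0^{1/2}+\xi^{-1/3}$. For every order $q$ and every $\eta>0$, the final kink number satisfies

$$
\sup_n\big|\Pr(N\le n)-\Pr(N_*\le n)\big|\lesssim\delta,\qquad\kappa_q(N)-\kappa_q(N_*)=O(\xi^\eta\delta).\tag{5}
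$$

In particular, the limit does not depend on $\lambda$.

**2. Cumulants.** From here on let $L/\xi\to\infty$, which (A3) allows. The density is $\rho_{\rm kink}=\langle(8\pi U)^{-1/2}\rangle[1+o(1)]$, and

$$
\frac{\kappa_q}{\kappa_1}=2^{q-1}\sum_{m=1}^q(-1)^{m-1}(m-1)!\,S(q,m)\,r_m+o(1),\qquad r_m=\frac{\langle(U_1+\dots+U_m)^{-1/2}\rangle}{\langle U^{-1/2}\rangle}.\tag{6}
$$

The $U_i$ are independent copies of $U$, and $S(q,m)$ are Stirling numbers of the second kind. The closed-system ratios [3] correspond to $r_m=m^{-1/2}$.

**3. Bounds and rigidity.** Up to $o(1)$,

$$
2-\sqrt2\le\kappa_2/\kappa_1\le1.\tag{7}
$$

The ratio tends to $2-\sqrt2$ if and only if $U/\xi^2\to1$ in probability. In that case every $\kappa_q/\kappa_1$ tends to its closed-system value.

**4. Relation to the exponent.** Fix the schedule and let $t_a\to\infty$. Suppose $\rho_{\rm kink}\propto t_a^{-\alpha}$, up to a slowly varying factor such as a logarithm. Then $0\le\alpha\le1/2$ and

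$$
r_m\to\frac{\Gamma(m-\frac12+\alpha)}{\Gamma(\frac12+\alpha)}\int_{x_i\ge0,\ \sum_ix_i=1}\Big(\sum_{i=1}^mx_i^{1-2\alpha}\Big)^{-1/2}dx_1\cdots dx_{m-1}.\tag{8}
$$

For example,

$$
\frac{\kappa_2}{\kappa_1}\to2-(1+2\alpha)\int_0^1\frac{dx}{\sqrt{x^{1-2\alpha}+(1-x)^{1-2\alpha}}}.\tag{9}
$$

The closed-system ratios are obtained exactly when $\alpha=1/2$.

### C. Method

We compare Eq. (2) with the Glauber chain that has the same $D$ and $\epsilon$. The two differ only in the speed of the reaction $11\leftrightarrow00$. This difference matters only to the extent that the reaction is out of balance, and the imbalance is bounded by the entropy production. Using entropy production to enforce local equilibrium is an idea from the theory of hydrodynamic limits [10].

## III. Kink distribution

This section proves statement 1.

### A. Preliminaries

Convexity of $\Lambda$ gives

$$
u_0\le2\xi^2\ln^2\xi,\qquad\epsilon_0\ge\frac1{3\xi},\qquad\epsilon(u)\le\frac1{2\xi}\ \text{ for }u\le\xi^2/2.\tag{10}
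$$

Set $u_1=u_0-\epsilon_0^{-2}$. Then $\Lambda(u_1)\ge2\ln^2\xi-8\ge\ln^2\xi$ for large $\xi$. Set $\tau=\xi^{2/3}$. As a device of the proof, we let the process continue to $u=-\tau$ with $\lambda$ and $\epsilon$ held at their final values.

We need two inputs. Appendix A shows that the Glauber chain, started at $u_1$ in any state, obeys

$$
\big|{\Pr}_G(N(v)\le n)-\Pr(N_*\le n)\big|\lesssim\delta\qquad(|v|\le\tau),\tag{11}
$$

and that $\langle N_*^q\rangle\lesssim1$. Appendix B shows that, for general $\lambda$,

$$
\langle N(u)\rangle\lesssim\xi\epsilon_0\quad(u\le u_1),\qquad\langle N(u)^q\rangle\lesssim1\quad(u\le\xi^2/4).\tag{12}
$$

In the next two subsections we may assume $\epsilon\ge\xi^{-2}$. Replacing $\epsilon$ by $\max(\epsilon,\xi^{-2})$ changes each flip rate by $\lesssim\xi^{-4}$. In either chain it therefore changes any probability by $\lesssim Lu_0\xi^{-4}\lesssim\xi^{-1}$. The proof of Eq. (12) is unaffected.

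### B. Entropy production

The instantaneous Gibbs state is $\epsilon^N/Z$, with $Z=(1+\epsilon)^L+(1-\epsilon)^L\le2e^{L\epsilon}$. The entropy of the actual distribution $P(\sigma)$ relative to it is

$$
\mathcal H=\sum_\sigma P\ln P+\langle N\rangle\ln(1/\epsilon)+\ln Z\ \ge0.
$$

Let $\Pi=\sum(J-J')\ln(J/J')$ be the entropy production rate. The sum runs over pairs of configurations related by one flip, and $J,J'$ are the probability fluxes in the two directions. As time advances, detailed balance gives

$$
d\mathcal H=-\Pi\,|du|+\big(\langle N\rangle-\langle N\rangle_{\rm eq}\big)\,d\ln(1/\epsilon).
$$

The function $\ln(1/\epsilon)$ is nondecreasing in time and at most $2\ln\xi$. Integration therefore yields

$$
\int_{-\tau}^u\Pi\,du'\lesssim1+L\epsilon(u)+\sup_{u'\le u}\langle N(u')\rangle.
$$

With Eqs. (10) and (12) this becomes

$$
\int_{-\tau}^{u_1}\Pi\,du\lesssim\xi\epsilon_0,\qquad\int_{-\tau}^{\xi^2/4}\Pi\,du\lesssim1.\tag{13}
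$$

Let $\sum'$ run over all $(\sigma,j)$ such that spin $j$ has a kink on both sides. Write $\sigma^j$ for $\sigma$ with that spin flipped, and put $x=P(\sigma)$ and $y=\epsilon^2P(\sigma^j)$. Every term of $\Pi$ is nonnegative, and $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$. Hence

$$
4\lambda\sum{}'(\sqrt x-\sqrt y)^2\le\Pi,\qquad\sum{}'y\le L\epsilon^2.
$$

Since $|x-y|\le(\sqrt x-\sqrt y)^2+2\sqrt y\,|\sqrt x-\sqrt y|$, the Cauchy-Schwarz inequality gives

$$
\sum{}'|x-y|\lesssim\Pi+\sqrt{\Pi L\epsilon^2}.\tag{14}
$$

### C. Comparison with Glauber dynamics

Fix $n$ and $|v|\le\tau$. Let $f(u,\sigma)$ be the probability that $N(v)\le n$ in the Glauber chain started from $\sigma$ at $u$. We first show that one spin has little influence on $f$.

Put $\gamma=(1-\epsilon^2)/(1+\epsilon^2)$. The Glauber chain is a noisy voter model [11]. Each spin copies each neighbor at rate $\gamma$ and is reset to a random sign at rate $2(1-\gamma)$.

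Run two copies that differ at one site, using the same random events. Their disagreement is confined to the sites that descend from this site by copying. With resets ignored, these sites form an arc. Its length starts at 1, changes by $\pm1$ at rate $2\gamma$ each, and is absorbed at 0 and $L$. The gambler's-ruin estimate then gives

$$
|f(u,\sigma^j)-f(u,\sigma)|\le\frac C{\sqrt{1+u-v}}+\frac1L\lesssim\frac1{\sqrt{1+u-v}}.\tag{15}
$$

Now average $f$ over the actual process. Because $f$ solves the Glauber backward equation, $\langle f\rangle$ changes at the rate

$$
(\lambda-\lambda_G)\sum{}'(x-y)\big[f(u,\sigma^j)-f(u,\sigma)\big].
$$

Start the Glauber chain from the actual distribution at $u_1$, and let $R(v)=|\Pr(N(v)\le n)-\Pr_G(N(v)\le n)|$. Equations (14) and (15) imply

$$
R(v)\lesssim\int_v^{u_1}\frac{\Pi+\sqrt{\Pi L\epsilon^2}}{\sqrt{1+u-v}}\,du.\tag{16}
$$

We estimate this integral with Eq. (13) and the Cauchy-Schwarz inequality.

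- For $u\ge\xi^2/4$ the denominator is at least $\xi/3$, and $\int\epsilon^2du\lesssim1$. This range contributes $\lesssim\xi^{-1}(\xi\epsilon_0+\sqrt{\xi\epsilon_0L})\lesssim\epsilon_0^{1/2}$.
- For $u\le\xi^2/4$ we have $L\epsilon^2\lesssim1/\xi$ and $\int du/(1+u-v)\lesssim1$. The square-root term contributes $\lesssim\xi^{-1/2}$.
- In the remaining term we average $v$ over an interval of length $\tau$. The average of $(1+u-v)^{-1/2}\mathbf 1_{v\le u}$ is at most $2\tau^{-1/2}$, so this term contributes $\lesssim\xi^{-1/3}$.

Thus the averages of $R(v)$ over $[0,\tau]$ and over $[-\tau,0]$ are both $\lesssim\delta$.

### D. The final state

The probability that any pair is created during $|u|\le\tau$ is $\lesssim L\tau/\xi^2\lesssim\xi^{-1/3}$. If none is created, $N$ cannot increase, so $N(v)\ge N(0)\ge N(-v)$ for $0\le v\le\tau$. Up to that error,

$$
\Pr(N(v)\le n)\le\Pr(N(0)\le n)\le\Pr(N(-v)\le n).
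$$

Averaging over $v$, and using Eq. (11) and the bound on $R$, proves the first part of Eq. (5).

For the moments, truncate both variables at a level $K$. Summation by parts and Markov's inequality with Eq. (12) give

$$
|\langle N^q\rangle-\langle N_*^q\rangle|\lesssim K^q\delta+K^{-m}
$$

for any fixed $m$. Choose $K=\xi^{\eta/(2q)}$ and $m$ large. Cumulants are polynomials in the moments, all of which are $\lesssim1$. This proves the second part of Eq. (5). ∎

## IV. Average kink density and higher cumulants

### A. General formula

By Eq. (4), $N_*/2$ is a sum of independent Bernoulli variables. The $q$th cumulant of one with mean $p$ is $\sum_m(-1)^{m-1}(m-1)!\,S(q,m)p^m$. Since $p(k)$ decreases monotonically from 1 to 0,

$$
2\sum_kp(k)^m=\frac L\pi\int_0^\infty p(k)^m\,dk+O(1)=L\Big\langle\big[8\pi(U_1+\dots+U_m)\big]^{-1/2}\Big\rangle+O(1).\tag{17}
$$

For $m=1$ the leading term is at least a constant times $L/\xi$, because $\Pr(U\le\xi^2)=1-1/e$. Statement 2 follows. In particular, up to $o(1)$,

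$$
\kappa_2/\kappa_1=2(1-r_2),\qquad\kappa_3/\kappa_1=4(1-3r_2+2r_3).\tag{18}
$$

### B. Bounds and rigidity

Strict convexity of $x^{-1/2}$ gives

$$
(U_1+U_2)^{-1/2}\le\frac{U_1^{-1/2}+U_2^{-1/2}}{2\sqrt2},\tag{19}
$$

with equality only for $U_1=U_2$. Hence $r_2\le1/\sqrt2$, which is the lower bound in Eq. (7).

For the upper bound, integration by parts gives $p(k)=h(k)/[h(k)+2k^2]$. Here $h(k)$ is the average of $\Lambda'(u)$ with weight $e^{-\Lambda(u)-2k^2u}$. Because $\Lambda'$ is nondecreasing, $h$ is nonincreasing in $k$.

Choose a constant $h_0$ such that $p_0=h_0/(h_0+2k^2)$ has the same integral as $p$. Then $p-p_0$ is nonnegative below some $k_0$ and nonpositive above it. Let $c_0$ be the value of the decreasing function $p+p_0$ at $k_0$. We obtain

$$
\int_0^\infty(p^2-p_0^2)\,dk=\int_0^\infty(p-p_0)(p+p_0-c_0)\,dk\ge0.
$$

Therefore $r_2=\int p^2/\int p\ge\int p_0^2/\int p_0=1/2$. Constant $\epsilon$, that is, thermal equilibrium, attains this bound.

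For rigidity put $V=U/\xi^2$. Convexity of $\Lambda$ implies

$$
\Pr(V\le x)\le x\quad(x>0),\qquad\Pr(V>x)\le e^{-x}\quad(x\ge1).\tag{20}
$$

Thus the laws of $V$ are tight on $(0,\infty)$, and $V^{-1/2}$ is uniformly integrable. Along any subsequence on which $V$ converges in law, each $r_m$ converges to its value for the limit law. By Eq. (19), $r_2\to1/\sqrt2$ exactly when every such limit is a constant. The constant must be 1, since $\Pr(V>1)=1/e$. Then $r_m\to m^{-1/2}$ for all $m$, which proves statement 3.

### C. The exponent fixes the ratios

For a fixed schedule, $\Lambda(u)=t_a\Lambda_1(u/t_a)$ with $\Lambda_1$ independent of $t_a$. Its inverse $G$ is positive, increasing and concave on $(0,\infty)$, so

$$
\min(1,x)\le G(xy)/G(y)\le\max(1,x).\tag{21}
$$

We can write $U=t_aG(E/t_a)$, where $E$ is exponentially distributed with mean 1. Consequently

$$
\langle U^{-1/2}\rangle=t_a^{1/2}\int_0^\infty e^{-t_ay}\,G(y)^{-1/2}\,dy.\tag{22}
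$$

By Eq. (21), this lies between a constant times $t_a^{-1/2}$ and a constant. Hence $0\le\alpha\le1/2$.

We now use Karamata's Tauberian theorem for monotone densities [12]. Suppose $\psi\ge0$ is monotone and its Laplace transform is $t^{-\beta}$ times a slowly varying function as $t\to\infty$, with $\beta>0$. The theorem then gives $\psi(xy)/\psi(y)\to x^{\beta-1}$ as $y\to0$.

Taking $\psi=G^{-1/2}$ and $\beta=\alpha+\frac12$, we find $G(xy)/G(y)\to x^{1-2\alpha}$. Equation (21) justifies dominated convergence, so

$$
r_m\to\frac{\big\langle(E_1^{1-2\alpha}+\dots+E_m^{1-2\alpha})^{-1/2}\big\rangle}{\Gamma(\frac12+\alpha)}.
$$

Substituting $E_i=x_i\sum_lE_l$ and integrating over $\sum_lE_l$ yields Eq. (8). The variable $E^{1-2\alpha}$ is constant only for $\alpha=1/2$. This completes the proof of statement 4. ∎

Every $0<\alpha\le1/2$ occurs. The schedule $\epsilon^2\propto(u/t_a)^a$ gives $\alpha=a/(2+2a)$, and Eq. (22) reproduces the known Glauber density, including its amplitude [7]. The value $\alpha=1/2$ occurs, for example, when pair creation stops while the kinks are still mobile.

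## V. Comparison with annealer data

Table I lists the predicted ratios. To evaluate Eq. (8), put $\nu=1-2\alpha$ and $Y=\sum_ix_i^\nu$, with $x$ uniform on the simplex. Then

$$
\langle Y\rangle=\frac{m!\,\Gamma(1+\nu)}{\Gamma(m+\nu)},\qquad\langle Y^2\rangle=\frac{m!\,[\Gamma(1+2\nu)+(m-1)\Gamma(1+\nu)^2]}{\Gamma(m+2\nu)}.
$$

The relative variance of $Y$ is below 0.005 for the entries shown. We obtained the two-digit values by expanding $Y^{-1/2}$ to second order about the mean.

**TABLE I.** Predicted ratios and the measurements of Ref. [4] for $L=800$.

| | $\alpha$ | $\kappa_2/\kappa_1$ | $\kappa_3/\kappa_1$ |
|---|---|---|---|
| Theory (also the closed system) | 1/2 | 0.586 | 0.134 |
| Theory | 1/3 | 0.64 | 0.23 |
| Theory | 1/4 | 0.70 | 0.35 |
| Theory | 1/5 | 0.75 | 0.45 |
| Theory (Poisson limit) | $\to0$ | 1 | 1 |
| Burnaby device | 0.335 | 0.63 | 0.25 |
| NASA device | 0.204 | 0.61 | 0.23 |

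Both devices satisfy Eq. (7). For the low-noise Burnaby device, the measured exponent predicts both ratios with no adjustable parameter, and more closely than the closed-system theory does. The agreement is only suggestive, because the published error bars on $\kappa_3$ are large and the chains are finite and have free ends.

The NASA device does not obey Eq. (9), so it is not in the scaling regime of a uniform incoherent chain. Pinning of kinks by static control errors is a possible cause, but we have not shown this.

The results also bear on tests of classicality. When $\alpha=1/2$, $p(k)$ tends to $e^{-2k^2\xi^2}$. This is the Landau-Zener probability of the isolated chain [2,3] with a rescaled annealing time. At equal density, the coherent and incoherent anneals then have the same limiting kink distribution for every fixed $L/\xi$. Agreement with the closed-system cumulant ratios, to any order, therefore cannot certify coherence. King *et al.* [5] made the corresponding point for the exponent and turned to spatial correlations.

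## VI. Discussion

The closest earlier results concern the Glauber rates. The fermionic diagonalization in Appendix A is due to Felderhof [13]. Pfaffian formulas for the correlations were given by Aliev [14] and by Garrod, Tribe and Zaboronski [15], and the continuum limit at fixed low temperature was constructed in Ref. [11]. Without pair creation, instantly annihilating Brownian particles have the statistics of the real eigenvalues of the real Ginibre ensemble [16]. The constant $2-\sqrt2$ is known in that setting [17], and related generating functions are analyzed in Ref. [18]. Our contributions are the limit theorem for general rates, the bounds and rigidity, and the relation between the exponent and all cumulants.

Mayo *et al.* [8] concluded that slow Glauber cooling gives $\kappa_1=\kappa_2=\kappa_3$ at leading order. Our result corrects this conclusion. Their argument linearizes the spin correlator in the distance, inside sums that receive leading contributions from distances of order $\xi$. Their linear schedule has $\alpha=1/4$, for which $\kappa_2/\kappa_1\to0.70$. The difference is not due to the order of limits, since Appendix A applies to arbitrarily large $L$.

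The limits of our analysis are as follows.

- Equation (2) assumes that freeze-out occurs in the incoherent regime. We have not bounded its error relative to Eq. (1), or established that the hardware operates in this regime.
- Freeze-out at the quantum critical point of a chain in a zero-temperature bath, the scenario proposed in Ref. [4], is not covered.
- Disorder is absent.
- For general $\lambda$, the mean kink number may diverge, but only as a power of $\ln\xi$.

## VII. Conclusion

We have obtained the full kink distribution of an annealed Ising chain whose final evolution is incoherent. In this regime, the proposal that closed-system cumulant ratios survive in an open system holds to all orders whenever it holds for the variance. For a power-law decay of the density, that happens exactly at $\alpha=1/2$. For smaller exponents the ratios remain universal and are given by Eqs. (6) and (8). The relation contains only measured quantities, so it can be tested on an annealer without knowledge of the bath.

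## Appendix A: The Glauber chain

**Exact solution.** For $\lambda=\lambda_G=1+\gamma$, represent the kinks by Jordan-Wigner fermions [13]. Since $N$ is even, $c_{L+1}=-c_1$. The probability vector evolves with the generator

$$
\sum_j\Big[c^\dagger_{j+1}c_j+c_j^\dagger c_{j+1}+(1+\gamma)c_{j+1}c_j+(1-\gamma)c_j^\dagger c_{j+1}^\dagger-(1-\gamma)-2\gamma n_j\Big].
$$

Let $k$ run over the odd multiples of $\pi/L$ in $(0,\pi)$. Put $b_k^\dagger=ic_k^\dagger c_{-k}^\dagger$, so that $\sum_jc_j^\dagger c_{j+r}^\dagger=\sum_k2\sin(kr)\,b_k^\dagger$. Using $\sum_k\cos k=0$, the generator splits into blocks that act on $\{|0\rangle,b_k^\dagger|0\rangle\}$ as

$$
2\begin{pmatrix}-(1-\gamma)(1+\cos k)&(1+\gamma)\sin k\\(1-\gamma)\sin k&-(1+\gamma)(1-\cos k)\end{pmatrix}.
$$

The vector with component $z^N$ on each even configuration is

$$
|z\rangle=\exp\Big(z^2\sum_{i<j}c_i^\dagger c_j^\dagger\Big)|0\rangle=\prod_k\big[1+z^2\cot(k/2)\,b_k^\dagger\big]|0\rangle.
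$$

The first equality holds because a Pfaffian with all upper entries equal to 1 is 1. The second uses $\sum_{r=1}^{L-1}\sin kr=\cot(k/2)$.

A Gibbs state is proportional to $|\epsilon\rangle$. It therefore has the form $\prod_k[1-p_k+p_k\tan(k/2)\,b_k^\dagger]|0\rangle$, which the evolution preserves. Taking the overlap with $|z\rangle$ and applying the blocks gives

$$
\langle z^N\rangle=\prod_k\big[1+(z^2-1)p_k\big],\qquad-\frac{dp_k}{du}=2(1-\gamma)(1+\cos k)-4(1-\gamma\cos k)\,p_k,\tag{A1}
$$

with $0\le p_k\le1$.

**Other initial states.** Trace each spin at $v$ backward through the copy events of Sec. III C. It depends on the state at $u_1$ only if this path meets no reset. The reset rate is at least $\Lambda'/4$. The initial state therefore affects any probability by at most $Le^{-[\Lambda(u_1)-\Lambda(\tau)]/4}$, which is smaller than every power of $1/\xi$.

**Continuum limit.** Equation (20) gives $p(k)\le1/(2\xi^2k^2)$. Hence $\sum_kp(k)=O(L/\xi)$ and $\langle N_*^q\rangle\lesssim1$.

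Equations (10) and (A1) give $p_k\le C/(\xi k)^2$ for $u\le\xi^2/4$, and therefore $|dp_k/du|\le C/\xi^2$ in that range. For $|v|\le\tau$ it follows that $\sum_k|p_k(v)-p_k(0)|\le C(L/\xi)\xi^{-1/3}$. The modes with $k>\xi^{-2/3}$ have total weight of at most the same order, in both $p_k$ and $p(k)$.

For $k\le\xi^{-2/3}$ we use

$$
2(1-\gamma)(1+\cos k)=8\epsilon^2\big[1+O(\epsilon^2+k^2)\big],
$$

$$
4(1-\gamma\cos k)=8\epsilon^2+2k^2+O(\epsilon^4+\epsilon^2k^2+k^4).
$$

The integral of the last error term over $[0,u_1]$ is $\lesssim\epsilon_0^2+\xi^{-2/3}$. Solving Eq. (A1) therefore gives

$$
p_k(0)=\int_0^\infty\Lambda'(u)\,e^{-\Lambda(u)-2k^2u}\,du=p(k),
$$

up to that relative error and an additive error $O(e^{-\Lambda(u_1)/2})$. With $p_k=0$ for $k>\pi$, we obtain for every $L\ge\xi$

$$
\sum_k|p_k(v)-p(k)|\lesssim\frac L\xi\big(\epsilon_0^2+\xi^{-1/3}\big).\tag{A2}
$$

The left side bounds the total variation distance between the two Bernoulli sums. Under assumption (A3), this proves Eq. (11).

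## Appendix B: Moment bounds for general rates

The correlation equations do not close for general $\lambda$, but a closed set of inequalities exists.

Let $\mathcal L$ be the generator of Eq. (2) with $D=1$. Put $q_j=n_{j-1}n_j$, $e_j=(1-n_{j-1})(1-n_j)$ and $Q=\sum_jq_j$. Checking the three local configurations gives

$$
\mathcal L\sigma_j=\sigma_{j-1}+\sigma_{j+1}-2\sigma_j-2\sigma_j\big[(\lambda-2)q_j+\lambda\epsilon^2e_j\big].
$$

Define $X_r=\sum_j(1-\sigma_j\sigma_{j+r})/2$, so that $X_0=0$, $X_1=N$ and $0\le X_r\le L$. Let $\Delta$ be the second difference in $r$. For $r\ge1$,

$$
\mathcal LX_r\le2\Delta X_r+2|\lambda-2|Q+2\lambda\epsilon^2L,\qquad\mathcal LN\le-2\lambda Q+2\lambda\epsilon^2L.
$$

The first inequality is trivial when $r$ is a multiple of $L$.

Choose $b=\sup|\lambda-2|/\lambda\lesssim1$ and set $Y_r=X_r+bN$. The terms in $Q$ then have a nonpositive sum, and

$$
\mathcal LY_r\le2\Delta Y_r+2(1+b)\lambda\epsilon^2L,\qquad Y_0=\frac b{1+b}Y_1.\tag{B1}
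$$

With this boundary condition, $2\Delta$ generates a random walk on $r\ge1$ with rate 2 in each direction. An attempted step to 0 kills the walk with probability $1/(1+b)$ and is otherwise ignored. Let $w_r(\theta)$ be the probability of being at $r$ after a time $\theta$, starting from 1.

The lifetime of the walk is a sum of a geometric number, of mean $1+b$, of independent passage times from 1 to 0. Each has a tail bounded by $C/\sqrt{1+\theta}$. Truncating them at $\theta$ and using Markov's inequality gives

$$
w(\theta)\equiv\sum_rw_r(\theta)\lesssim(1+\theta)^{-1/2}.
$$

Fix $v$ and $\theta$ with $v+\theta\le u_0$, and consider $\Phi(u)=\sum_rw_r(u-v)Y_r(\sigma(u))$ on $[v,v+\theta]$. It starts below $(1+b)Lw(\theta)$ and ends at $(1+b)N(v)$. By Eq. (B1), its drift is at most $2(1+b)\lambda\epsilon^2L\,w(u-v)$. Dynkin's formula gives

$$
N(v)\le K+M,\qquad K\lesssim L\theta^{-1/2}+L\,\epsilon(v+\theta)^2\,\theta^{1/2},\tag{B2}
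$$

where $K$ is deterministic and $M$ is the final value of a martingale of mean zero. Taking the average with $\theta=\epsilon_0^{-2}$ proves the first bound in Eq. (12).

For the second bound, let $\theta$ be a fixed fraction of $\xi^2$ with $v+\theta\le\xi^2/2$. Then $K\lesssim1$. A single flip changes $\Phi$ by at most $2(1+b)w(u-v)$, and the total flip rate is $\lesssim N+1$. The jumps of the martingale are therefore $\lesssim1$, and its predictable quadratic variation is

$$
\mathcal V\lesssim\int_v^{v+\theta}\frac{N(u)+1}{1+u-v}\,du.
$$

Write $\|X\|_q=\langle|X|^q\rangle^{1/q}$. For $q\ge2$, the Burkholder-Rosenthal inequality [19] states that $\|M\|_q\le C_q(\|\mathcal V\|_{q/2}^{1/2}+j_{\max})$, where $j_{\max}$ bounds the jumps. Hence

$$
\|N(v)\|_q\lesssim1+\sup_{v\le u\le v+\theta}\|N(u)\|_{q/2}^{1/2}.\tag{B3}
$$

We claim that $\|N(v)\|_{2^m}\lesssim1$ for $v\le\frac14\xi^2(1+2^{-m-1})$. Take $\theta=2^{-m-3}\xi^2$. The case $m=0$ is the average of Eq. (B2), and Eq. (B3) is the induction step. This proves the second bound in Eq. (12). ∎

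## References

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985).

[2] J. Dziarmaga, Phys. Rev. Lett. **95**, 245701 (2005).

[3] A. del Campo, Phys. Rev. Lett. **121**, 200601 (2018).

[4] Y. Bando *et al.*, Phys. Rev. Research **2**, 033369 (2020), arXiv:2001.11637.

[5] A. D. King *et al.*, Nat. Phys. **18**, 1324 (2022), arXiv:2202.05847.

[6] H. Oshiyama, S. Suzuki, and N. Shibata, Phys. Rev. Lett. **128**, 170502 (2022).

[7] P. L. Krapivsky, J. Stat. Mech. (2010) P02014; L. Jindal and K. Jain, arXiv:2401.04342.

[8] J. J. Mayo, Z. Fan, G.-W. Chern, and A. del Campo, Phys. Rev. Research **3**, 033150 (2021), arXiv:2105.09138.

[9] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987); M. H. S. Amin and D. V. Averin, Phys. Rev. Lett. **100**, 197001 (2008).

[10] M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

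[11] L. R. G. Fontes, M. Isopi, C. M. Newman, and K. Ravishankar, arXiv:math/0404505.

[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5.

[13] B. U. Felderhof, Rep. Math. Phys. **1**, 215 (1971).

[14] M. A. Aliev, J. Math. Phys. **50**, 083302 (2009).

[15] B. Garrod, R. Tribe, and O. Zaboronski, Ann. Henri Poincaré **21**, 885 (2020).

[16] R. Tribe and O. Zaboronski, Electron. J. Probab. **16**, 2080 (2011).

[17] P. J. Forrester and T. Nagao, Phys. Rev. Lett. **99**, 050603 (2007).

[18] W. FitzGerald, R. Tribe, and O. Zaboronski, Ann. Probab. **50**, 2409 (2022).

[19] D. L. Burkholder, Ann. Probab. **1**, 19 (1973).
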